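# Talenti's comparison principle for the fractional p-Laplacian: counterexamples for p > 2 and comparison for p < 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferone and Volzone conjectured that symmetrizing the domain and the datum of the Dirichlet problem for $(-\Delta_p)^s$, $p>2$, increases the concentration of $u^{p-1}$. They also asked for a symmetrization theorem when $p<2$. We disprove the conjecture in every dimension, and show that it holds up to a constant. For $1<p<2$ we prove the conjectured inequality exactly in dimension one, and with the factor $2^{2-p}$ in every dimension, together with its parabolic analogue. We also determine all exponents for which the equation with power absorption preserves the concentration order.

## 1. Introduction

Let $N\ge1$, $0<s<1$, $1<p<\infty$, and write $\mathcal L=(-\Delta_p)^s$. Let $\Omega\subset\mathbb R^N$ be bounded and open, and let $0\le f\in L^\infty(\Omega)$. We compare the solutions of
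$$\mathcal Lu=f\ \text{ in }\Omega,\qquad \mathcal Lv=f^\#\ \text{ in }\Omega^\#,\tag{1.1}$$
both with zero exterior values. Here $\#$ denotes Schwarz symmetrization.

A function is *rearranged* if it is nonnegative, radial and nonincreasing. We use its right-continuous profile, so its value at $0$ is its supremum. We write $f\prec g$ if $\int_{B_r}f\le\int_{B_r}g$ for all $r>0$.

**Previous results.** For the local $p$-Laplacian, Talenti [Ta] proved $u^\#\le v$. For $p=2$ and $s<1$ one has $u^\#\prec v$ [SVV, FV1], while the pointwise inequality fails [FV1]. See [VV, FPV] for parabolic equations and general linear kernels.

For $p\neq2$, the best comparison theorem I know is that of Ferone and Volzone [FV2]. It requires $p>2$, and compares $u^\#$ with the solution of an auxiliary *linear* problem. That paper poses two problems. One is to treat $p<2$. The other is to prove
$$(u^\#)^{p-1}\prec v^{p-1},\tag{C}$$
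for which it gives numerical evidence.

**New results.** Put $p^*=Np/(N-sp)$ if $sp<N$, and $p^*=\infty$ otherwise.

**Theorem A.** *Let $p>2$, and assume one of the following:*

1. *$sp\le N$ and $1\le q\le p-1$;*
2. *$2\min\{1,p-2\}\le sp\le N$ and $1\le q<p^*$;*
3. *$sp\le p-3$ and $1\le q\le p-1$.*

*Then there is $0\le f\in C_c^\infty(B_1)$ such that the solutions of (1.1) with $\Omega=B_1$ satisfy $\|u\|_{L^q}>\|v\|_{L^q}$.*

Thus both (C) and $u^\#\prec v$ are false when $2<p\le N/s$, and also when $p\ge3/(1-s)$. In case 2, no subcritical Lebesgue norm obeys Talenti's principle.

Let $S_\Omega(t)$ denote the semigroup of $\partial_tu+\mathcal Lu=0$ in $\Omega$ with zero exterior values.

**Theorem B.** *Let $1<p\le2$. Put $\theta=1$ if $N=1$, and $\theta=2^{p-2}$ if $N\ge2$. Then*
$$(u^\#)^{p-1}\prec\theta^{-1}v^{p-1},\qquad (S_\Omega(t)f)^\#\prec S_{\Omega^\#}(\theta t)f^\#\quad(t>0).$$
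*In particular $\|u\|_{L^r}\le\theta^{-1/(p-1)}\|v\|_{L^r}$ for $p-1\le r\le\infty$.*

**Theorem C.** *Let $p\ge2$. There is $C=C(N,s,p)\ge 1$ such that $u^\#(x)\le Cv(x/C)$. In particular (C) holds up to a constant factor.*

**Theorem D.** *Let $N,s,p$ be arbitrary and let $q>0$. For $\lambda>0$ let $u_f$ solve $\mathcal Lu+\lambda u^q=f$ in $B_1$. The implication*
$$f\prec g\ \Longrightarrow\ u_f^q\prec u_g^q$$
*holds for all $\lambda>0$ and all bounded rearranged $f,g$ if and only if $p-1\le q\le1$. Outside this range, $(u_f^\#)^q\prec u_{f^\#}^q$ also fails for some $\lambda$ and some bounded $f\ge0$.*

*The semigroup $S_{B_1}(t)$ preserves $\prec$ between bounded rearranged data if and only if $p\le2$.*

So for every $p>2$, every $s$ and every $N$, (C) fails once a suitable term $\lambda u^{p-1}$ is added to the equations.

For $p=2$, the failure for $q<1$ was found by Vázquez and Volzone [VV]. Our example for $q>1$ works unchanged on $\mathbb R^N$, and therefore conflicts with the positive statement for convex absorption in [VV]. No result of [VV] is used here.

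**What is not proved.** I do not decide (C) when $p>2$ and $sp>\max\{N,p-3\}$. This range contains the parameters tested numerically in [FV2]. I also do not know whether Theorem B holds with $\theta=1$ when $N\ge2$. That would follow from Lemma 4.3 in higher dimensions. Related nonconvex functionals can increase under polarization [NS] and under Schwarz symmetrization [Li].

## 2. Preliminaries

Put $m=p-1$ and $K(z)=|z|^{-N-sp}$. The normalizing constant of $\mathcal L$ plays no role and is omitted. Set
$$Du(x,y)=u(x)-u(y),\qquad d\mu=\tfrac12K(x-y)\,dx\,dy,$$
$$\mathcal E(u,\varphi)=\int|Du|^{p-2}Du\,D\varphi\,d\mu,\qquad [u]^p=\mathcal E(u,u).$$
Let $X=X(\Omega)$ be the space of $u\in W^{s,p}(\mathbb R^N)$ vanishing outside $\Omega$, with norm $[\,\cdot\,]$. The equation $\mathcal Lu=h$ means $\mathcal E(u,\varphi)=\int h\varphi$ for all $\varphi\in X$. For sets, write $I(E,G)=\int_E\int_GK(x-y)\,dy\,dx$.

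We use the following standard facts.

**(F1)** The space $X$ is uniformly convex and embeds compactly in $L^r$ for $r<p^*$. It does not embed in $L^\infty$ if $sp\le N$. The Dirichlet problems above are uniquely solvable and obey the comparison principle. If $\langle\mathcal Lu_n-\mathcal Lu,u_n-u\rangle\to0$, then $u_n\to u$ in $X$. Consequently, weak-$*$ convergence of the data in $L^\infty$ implies convergence of the solutions in $X$.

**(F2)** One has $[u^\#]\le[u]$ [AL]. By uniqueness of minimizers, rearranged data on a ball therefore have rearranged solutions. Riesz's inequality for $\min\{K,n\}$ gives $I(E,G^c)\ge I(E^\#,(G^\#)^c)$ for sets of finite measure.

**(F3)** (Ryff; see [Ry, ALT].) Let $f,g$ be bounded and rearranged on a ball, with $f\prec g$ and $\int f=\int g$. Then $f$ is the weak-$*$ limit of functions $f_k\ge0$ with $f_k^\#=g$.

**(F4)** (Hardy–Littlewood–Pólya.) Let $U,V$ be radially nonincreasing on $A=\{a<|x|<b\}$, with values in a compact interval on which $\Psi$ is continuous and concave. Then $\int_A\Psi(U)\ge\int_A\Psi(V)$ in each of these cases:

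- $\Psi$ is nondecreasing and $\int_{\rho<|x|<b}(U-V)\ge0$ for all $\rho\in(a,b)$;
- $\Psi$ is nonincreasing and $\int_{a<|x|<\rho}(U-V)\le0$ for all $\rho\in(a,b)$.

For $\rho<\tau$, let $\Theta(\rho,\tau)$ be the mean of $K(x-y)$ over $|x|=\rho$, $|y|=\tau$. It decreases to $0$ in $\tau$. It increases in $\rho$, because $\Delta K>0$ away from the origin. It is comparable to $(\tau-\rho)^{-1-sp}$ when $\rho,\tau$ stay in a compact subset of $(0,\infty)$. For a unit vector $e$ and $0\le z<1$, the mean of $|e-z\omega|^{-N}$ over unit vectors $\omega$ is $(1-z^2)^{-1}$. Hence
$$\Theta(\rho,\tau)\le\tau^{-N-sp}(1-\rho/\tau)^{-1-sp}.\tag{2.1}$$

Following [FV1, FV2], we use the flux across a level and, for rearranged $v$, the flux across a sphere:
$$J_t(u)=\int_{\{u>t\}}\int_{\{u\le t\}}(Du)^mK(x-y)\,dy\,dx,\qquad F_r(v)=\int_{B_r}\int_{B_r^c}(Dv)^mK(x-y)\,dy\,dx .$$

**Lemma 2.1.** *Let $0\le u\in X\cap L^\infty$ and $\mathcal Lu=h\in L^\infty$. Then $J_t(u)\le\int_{\{u>t\}}h$ for all $t\ge0$. If $\Omega=B_R$ and $u$ is rearranged, then $F_r(u)\le\int_{B_r}h$ for every $r\in(0,R]$, with equality if $p\le2$.*

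*Proof.* Test with $\min\{1,(u-t)_+/\varepsilon\}$. The integrand is nonnegative. Keeping only the pairs with $u(x)>t\ge u(y)$ and letting $\varepsilon\to0$ gives the first claim.

For the second, test with $\min\{1,(r-|x|)_+/\varepsilon\}$ and order the pairs so that $|x|<|y|$. The contribution of $|y|>r$ increases to $F_r(u)$. The remainder $R_\varepsilon\ge0$ comes from $r-\varepsilon<|y|<r$. This proves the inequality. It remains to show that $R_\varepsilon\to0$ when $m\le1$.

Put $\omega(\ell)=u((r-\ell)_+)-u(r)$. Since $F_r(u)<\infty$, we have $\int_0^{r/2}\omega(2\ell)^m\ell^{-sp}d\ell<\infty$. Pairs with $|x|<r/2$ contribute $O(\varepsilon)$, so
$$R_\varepsilon\le C\varepsilon+C\int_0^{r/2}\min\{1,\ell/\varepsilon\}\,\ell^{-1-sp}\int_{r-\varepsilon}^r(u(\tau-\ell)-u(\tau))^m\,d\tau\,d\ell .$$
For $\ell\ge\varepsilon$ the inner integral is at most $\varepsilon\,\omega(2\ell)^m$. For $\ell<\varepsilon$ it is at most $\varepsilon^{1-m}(\ell\,\omega(2\varepsilon))^m$, by Jensen's inequality. Since $m+1>sp$, the latter range contributes at most $C\varepsilon^{1-sp}\omega(2\varepsilon)^m$. Therefore
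$$R_\varepsilon\le C\varepsilon+C\int_\varepsilon^{r/2}\frac\varepsilon\ell\,\omega(2\ell)^m\ell^{-sp}\,d\ell\to0$$
by dominated convergence. ∎

We also need a standard dyadic estimate. Let $\Omega^\#=B_1$ and $\mathcal Lu=f\ge0$. For $j\ge0$ put
$$r_j=2^{-j},\qquad G_j=\int_{B_{r_j}}f^\#,\qquad W_j=(r_j^{sp-N}G_j)^{1/m},$$
$$d_j=u^\#(r_{j+1})-u^\#(r_j),\qquad T_j=\min\{(u-u^\#(r_j))_+,d_j\}.$$
The function $T_j$ vanishes outside a set $E$ with $|E|\le|B_{r_j}|$. It equals $d_j$ on a set of measure at least $|B_{r_{j+1}}|$. Also $\int_{E^c}K(x-y)\,dy\ge cr_j^{-sp}$. Thus
$$c\,d_j^pr_j^{N-sp}\le[T_j]^p\le\mathcal E(u,T_j)\le d_jG_j,\qquad\text{and so}\qquad d_j\le CW_j.\tag{2.2}$$
In particular, bounded data have bounded solutions.

## 3. Proof of Theorem A

In this section $p>2$, $B=B_1$, and $u_g$ solves $\mathcal Lu=g$ in $B$. If $g\not\equiv0$ is rearranged, then $u_g>0$ in $B$. Otherwise $u_g$ would vanish on an annulus, and a nonzero test function $\varphi\ge0$ supported there would give $\mathcal E(u_g,\varphi)<0$.

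Suppose that the conclusion of Theorem A is false. By approximation, $\int u_f^q\le\int u_{f^\#}^q$ for all bounded $f\ge0$. By (F1) and (F3), for bounded rearranged $f,g$,
$$f\prec g,\quad \int f=\int g\quad\Longrightarrow\quad\int u_f^q\le\int u_g^q.\tag{M}$$
We show that (M) forces the solution of a linearized equation to be rearranged. We then contradict this near the origin.

**Lemma 3.1.** *Let $g\not\equiv0$ be bounded and rearranged, $v=u_g$, and $V=v(0)-v$. Then*
$$\int_{\mathbb R^N}V^mK=g(0).\tag{3.1}$$
*If $\int V^{p-2}K<\infty$, there is $c>0$ such that, for $0<r\le1/2$,*
$$g(0)-\frac1{|B_r|}\int_{B_r}g+cr^2\le mV(r)\int V^{p-2}K.\tag{3.2}$$

*Proof.* Let $\eta_r=(1-|x|/r)_+$. Then $\mathcal E(v,\eta_r)/\int\eta_r\to g(0)$ as $r\to0$, and the integrand of $\mathcal E(v,\eta_r)$ is nonnegative. Pairs with one point outside $B_{2r}$ contribute
$$\int\eta_r(x)\int_{|y|>2r}(v(x)-v(y))^mK(x-y)\,dy\,dx.$$
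Fatou's lemma gives $\int V^mK\le g(0)$. Here $K(x-y)\le CK(y)$, so by dominated convergence this contribution, divided by $\int\eta_r$, tends to $\int V^mK$.

Finiteness of this integral and monotonicity of $V$ give $V(2r)^m=o(r^{sp})$. For $\psi=(v-v(2r))_+$ we have $[\psi]^p\le\mathcal E(v,\psi)\le Cr^NV(2r)$. So pairs in $B_{2r}\times B_{2r}$ contribute at most
$$[\psi]^m[\eta_r]\le Cr^{N-s}V(2r)^{m/p}=o(r^N).$$
This proves (3.1).

Since $\Delta K>0$, the mean of $K(\cdot-y)$ over $B_r$ is at least $K(y)$ for $|y|>r$. It is at least $K(y)+cr^2$ for $1<|y|<2$. By Lemma 2.1,
$$\frac1{|B_r|}\int_{B_r}g\ge\frac{F_r(v)}{|B_r|}\ge\int(V-V(r))_+^mK+cr^2 .$$
Now use $(V-V(r))_+^m\ge V^m-mV(r)V^{m-1}$ and (3.1). ∎

For positive $w\in X$ define
$$\langle\varphi,\psi\rangle_w=\int|Dw|^{p-2}D\varphi\,D\psi\,d\mu$$
on functions vanishing outside $B$. Pairs with one point outside $B$ give
$$\|\varphi\|_w^2\ge c\int_Bw^{p-2}\varphi^2.\tag{3.3}$$
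The functions of finite norm therefore form a Hilbert space, which contains $X$ by Hölder's inequality. Let $\mathcal H_w$ be the closure of $X$ in this space. It is stable under $\varphi\mapsto\varphi_+$, by weak compactness.

**Lemma 3.2.** *Assume (M). Let $g$ be bounded and rearranged. Suppose that on each compact subinterval of $(0,1)$ its difference quotients are bounded above by a negative constant. Let $w=u_g$, and suppose $\Lambda w^{q-1}\le Lg$ in $B$ for constants $\Lambda,L>0$.*

*Then there is a rearranged $\phi\in\mathcal H_w$ with $\phi\le Lw$ such that*
$$\langle\phi,\varphi\rangle_w=\Lambda\int_Bw^{q-1}\varphi\qquad(\varphi\in\mathcal H_w).\tag{3.4}$$
*It satisfies*
$$\int(w(0)-w)^{p-2}(\phi(0)-\phi)K\le\Lambda w(0)^{q-1}.\tag{3.5}$$

*Proof.* For $\varphi\in X$ we have $\int g|\varphi|=\langle w,|\varphi|\rangle_w\le\|w\|_w\|\varphi\|_w$. So $\langle w,\varphi\rangle_w=\int g\varphi$ on $\mathcal H_w$, and (3.4) has a unique solution. By uniqueness it is radial. Testing with $\phi_-$ and $(\phi-Lw)_+$ gives $0\le\phi\le Lw$.

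To prove monotonicity, take $0\le\zeta\in C_c^\infty(0,1)$ and define a radial function $h$ by $\int_{B_r}h=\zeta(r)$. For small $\varepsilon>0$, the function $g-\varepsilon h$ is rearranged, has the same integral as $g$, and satisfies $g-\varepsilon h\prec g$. Put
$$w_\varepsilon=u_{g-\varepsilon h},\qquad z_\varepsilon=(w-w_\varepsilon)/\varepsilon .$$
By (M) and the convexity of $t^q$,
$$\int w^{q-1}z_\varepsilon\ge0.\tag{3.6}$$
Since $|h|\le Cg$, comparison and homogeneity give $|z_\varepsilon|\le Cw$.

Subtracting the two equations gives, for $\varphi\in X$,
$$\int a_\varepsilon Dz_\varepsilon D\varphi\,d\mu=\int h\varphi,\qquad a_\varepsilon=m\int_0^1|tDw+(1-t)Dw_\varepsilon|^{p-2}dt .$$
The differences $Dw$ and $Dw_\varepsilon$ have the same sign, so $a_\varepsilon\ge|Dw|^{p-2}$. Taking $\varphi=z_\varepsilon$ yields
$$\|z_\varepsilon\|_w^2\le\int a_\varepsilon(Dz_\varepsilon)^2d\mu\le C.$$

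Since $w_\varepsilon\to w$ in $X$, we have $a_\varepsilon\to a_0=m|Dw|^{p-2}$ in $L^{p/(p-2)}(\mu)$. Also $|a_\varepsilon-a_0|\le ma_\varepsilon$. By Cauchy–Schwarz, for $\varphi\in X$,
$$\Big|\int(a_\varepsilon-a_0)Dz_\varepsilon D\varphi\,d\mu\Big|\le C\Big(\int|a_\varepsilon-a_0|(D\varphi)^2d\mu\Big)^{1/2}\to0 .$$
Thus $m\langle z_\varepsilon,\varphi\rangle_w\to\int h\varphi$ on $X$, and by density on $\mathcal H_w$.

Choose $\varphi=\phi$. By (3.4) and (3.6), $\int_0^1\zeta'\phi\,dr=\int h\phi\ge0$. Since $\zeta\ge0$ was arbitrary, $\phi$ is nonincreasing.

Finally, test (3.4) with $\eta_r/\int\eta_r$. The integrand is nonnegative, and Fatou's lemma gives (3.5). ∎

### Cases 1 and 2: $sp\le N$

We start from a solution for which $\phi$ is known, and add a thin spike to it.

**Step 1: the background.** Let $v$ be a rearranged minimizer of $[v]$ subject to $\|v\|_{L^q}=1$. It exists by (F1) and (F2), and solves
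$$\mathcal Lv=g_0:=\Lambda v^{q-1}\quad\text{in }B$$
for some $\Lambda>0$.

The function $v$ is bounded. Indeed, the Sobolev embedding gives $v(r)\le Cr^{-\beta}$ for some $\beta>0$ with $\beta(q-1)<N$ and $\beta(q-p)<sp$. Then (2.2) gives $d_j\le Cr_j^{-\beta'}$ with $\beta'=\beta-(sp-\beta(q-p))/m$. Iterating lowers the exponent by at least a fixed amount each time, until $\sum d_j<\infty$.

Put $M=v(0)$ and $V=M-v$.

**Step 2: a spike of prescribed height.** Fix $H>M$. Since $sp\le N$, there is an unbounded rearranged $\psi\in X$. For $k=\mathbf 1_{B_\rho}/(n|B_\rho|)$ we have
$$\int k\psi\le[u_k]^m[\psi]\le\|u_k\|_\infty^{m/p}[\psi].$$
The left side tends to infinity as $\rho\to0$. So we can choose $k=k_n$, with $\rho<1/2$, such that $\|u_{k_n}\|_\infty>H$.

Consider the data
$$\Big(1+\frac{1-|x|}n\Big)g_0+tk_n,\qquad 0\le t\le1 .$$
The supremum of the solution is continuous in $t$, by comparison and homogeneity, because $k_n\le C_ng_0$. For large $n$ it is less than $H$ at $t=0$, and it exceeds $H$ at $t=1$. Choose $t$ so that it equals $H$. Call the datum $g_n$ and the solution $w_n$.

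Then $v\le w_n\le H=w_n(0)$, and $g_n\to g_0$ in $L^1$. Hence $\int(g_n-g_0)(w_n-v)\to0$, so $w_n\to v$ in $X$.

Let $L_0=\max\{2^{1/m},H/v(1/2)\}$. On $B_{1/2}$ we have $w_n\le L_0v$, and on the rest of $B$ we have $g_n\le L_0^mg_0$. Testing with $(w_n-L_0v)_+$ gives $w_n\le L_0v$ everywhere. Hence $\Lambda w_n^{q-1}\le L_0^{q-1}g_n$.

**Step 3: the limit.** Lemma 3.2 now provides uniformly bounded rearranged functions $\phi_n$. They satisfy
$$\|\phi_n-w_n\|_{w_n}^2=\int_B(\Lambda w_n^{q-1}-g_n)(\phi_n-w_n)\to0 .$$
By (3.3), along a subsequence both $w_n$ and $\phi_n$ converge to $v$ almost everywhere. Monotonicity gives $\liminf\phi_n(0)\ge M$. Applying Fatou's lemma to (3.5), we obtain
$$\int(H-v)^{p-2}\,V K\le\Lambda H^{q-1}\qquad\text{for every }H>M.\tag{3.7}$$
The spike has disappeared in the limit, but its height remains as a free parameter.

**Step 4: the contradiction.** Inequality (3.7) implies $\int VK<\infty$. By (3.1), equality holds in (3.7) at $H=M$. Subtract this equality, divide by $H-M$, and let $H\downarrow M$. Fatou's lemma gives
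$$(p-2)\int V^{p-2}K\le(q-1)\Lambda M^{q-2}=\frac{q-1}M\int V^{p-1}K.\tag{3.8}$$
In particular $\int V^{p-2}K<\infty$, so (3.2) gives $V(r)\ge cr^2$ for $r\le1/2$.

Thus $0<V<M$ on $B\setminus\{0\}$, and $\int V^{p-1}K<M\int V^{p-2}K$. Then (3.8) forces $q>p-1$, which contradicts case 1.

Moreover, $\int V^\gamma K<\infty$ for $\gamma=\min\{1,p-2\}$. Together with $V\ge cr^2$, this forces $2\gamma>sp$, which contradicts case 2.

### Case 3: $sp\le p-3$

Take $g=2-|x|^{1/2}$, $v=u_g$, $M=v(0)$ and $V=M-v$. Let $\phi$ be given by Lemma 3.2 with $\Lambda=1$, and put $P=\phi(0)-\phi$. By (3.5), the measure
$$d\nu=M^{1-q}V^{p-2}PK\,dy$$
has mass at most $1$.

The ratio $V(r)/r$ is unbounded. Otherwise $\int V^{p-2}K<\infty$, and (3.2) would give $\sqrt r\le Cr$.

Put $Q(r)=\sup_{\tau\ge r}V(\tau)/\tau$. Then $Q(r)\to\infty$ as $r\to0$. The function $Q$ is locally Lipschitz, because $Q$ is nonincreasing and $rQ(r)$ is nondecreasing. It is locally constant outside the set $\Sigma=\{r:V(r)=rQ(r)\}$. So $\Sigma$ has positive measure in every interval $(0,r_0)$.

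Testing (3.4) with radial functions gives, for almost every $r\in(0,1)$,
$$\int_{B_r}v^{q-1}=\int_{B_r}\int_{B_r^c}(Dv)^{p-2}D\phi\;K(x-y)\,dy\,dx .$$
Take such an $r\in\Sigma$ at which $V$ is differentiable. Subtract the same identity at a radius $\rho<r$, and use $D\phi(x,y)\le P(y)$:
$$\int_{B_r\setminus B_\rho}v^{q-1}\le\int_{B_r\setminus B_\rho}\int_{B_r^c}(V(y)-V(x))^{p-2}P(y)\,\Theta(|x|,|y|)\,dy\,dx .$$
In this integral $V(y)-V(x)\le C_r(|y|-|x|)$. By (2.1) and $p-2\ge1+sp$, the integrand is bounded near $|y|=r$. Divide by $|B_r\setminus B_\rho|$ and let $\rho\uparrow r$. With $\varepsilon=V(r)/M$, we get
$$(1-\varepsilon)^{p-2}\le(1-\varepsilon)^{q-1}\le\int k_r\,d\nu,$$
where
$$k_r(y)=\mathbf 1_{\{|y|>r\}}\Big(1-\frac{V(r)}{V(y)}\Big)^{p-2}\Big(1-\frac r{|y|}\Big)^{-1-sp}.$$

Since $r\in\Sigma$, we have $V(r)/V(y)\ge r/|y|$ for $|y|>r$. Hence $k_r\le1$. Let $r\to0$ through such radii. We find that $\nu$ has mass exactly $1$, and that
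$$\int\frac{1-k_r}\varepsilon\,d\nu\le p-2 .$$
Along these radii $r=o(\varepsilon)$, so the integrand tends to $(p-2)M/V(y)$. Fatou's lemma gives $\int(M/V)\,d\nu\le1$.

But $M/V\ge1$ everywhere, with strict inequality in $B$. So $\nu(B)=0$, which means that $\phi$ equals a constant $c$ on $B$. Equation (3.4) then reads
$$v(x)^{q-m}=c\int_{B^c}K(x-y)\,dy\qquad(x\in B).$$
The integral is smooth and nonconstant in $B$. This is impossible if $q=m$. If $q<m$, it makes $v$ smooth at the origin, whereas $V(r)/r$ is unbounded. Theorem A is proved. ∎

## 4. Proof of Theorem B

In this section $1<p\le2$, so $0<m\le1$. The first lemma is a maximum principle for the nonlinear flux.

**Lemma 4.1.** *Let $m\le q\le1$, and let $w,v$ be bounded and rearranged. Suppose that $Z(\rho)=\int_{B_\rho}(w^q-v^q)$ attains its maximum over $[0,\infty)$ at $r>0$. Then $w(r)\le v(r)$ and $F_r(w)\ge F_r(v)$.*

*Proof.* Maximality gives $w(r^-)\ge v(r^-)\ge v(r)\ge w(r)$. So all the differences below are nonnegative.

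For $\xi\ge\eta\ge0$, regard $(\xi-\eta)^m$ as a function of $\xi^q$ and $\eta^q$. Its partial derivatives are
$$\frac mq(1-\eta/\xi)^{m-1}\xi^{m-q}\qquad\text{and}\qquad-\frac mq(\xi-\eta)^{m-1}\eta^{1-q}.$$
Because $m\le q\le1$, it is concave and increasing in $\xi^q$, and concave and decreasing in $\eta^q$.

Fix $|y|>r$. For every $\rho<r$ we have $\int_{B_r\setminus B_\rho}(w^q-v^q)\ge0$. So (F4) gives
$$\int_{B_r\setminus B_\rho}(w(x)-v(y))^mdx\ge\int_{B_r\setminus B_\rho}(v(x)-v(y))^mdx .$$
The weight $\Theta(|x|,|y|)$ increases with $|x|$, so it is a positive superposition of the indicators of these annuli. Integrating in $y$,
$$\int_{B_r}\int_{B_r^c}(w(x)-v(y))^mK(x-y)\,dy\,dx\ge F_r(v).\tag{4.1}$$

Now fix $|x|<r$. For every $\rho>r$ we have $\int_{B_\rho\setminus B_r}(w^q-v^q)\le0$. So (F4) gives
$$\int_{B_\rho\setminus B_r}(w(x)-w(y))^mdy\ge\int_{B_\rho\setminus B_r}(w(x)-v(y))^mdy .$$
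Since $\Theta(|x|,|y|)$ decreases to $0$ in $|y|$, it follows that $F_r(w)$ is at least the left side of (4.1). ∎

**Proposition 4.2.** *Let $m\le q\le1$, $\lambda\ge0$ and $\theta>0$. Let $g$ be bounded and rearranged, with $f^\#\prec g$. Let*
$$\mathcal Lu+\lambda u^q=f\ \text{ in }\Omega,\qquad\theta\mathcal Lv+\lambda v^q=g\ \text{ in }\Omega^\#=B_R.$$
*Suppose that*
$$J_t(u)\ge\theta J_t(u^\#)\qquad\text{for all }t\ge0.\tag{4.2}$$
*Then $(u^\#)^q\prec v^q$.*

*Proof.* Suppose not, and put $w=u^\#$. Then $g\not\equiv0$, and for some $\kappa>1$ the function $Z(\rho)=\int_{B_\rho}(w^q-(\kappa v)^q)$ has a positive maximum. Let $r\in(0,R]$ be its smallest maximum point, and put $t=w(r)$. Lemma 4.1 gives $t\le\kappa v(r)$ and $F_r(w)\ge\kappa^mF_r(v)$.

We have $\{w>t\}=B_r$. Otherwise $w=t\le\kappa v$ on some annulus $B_r\setminus B_\rho$, and $\rho$ would be a smaller maximum point.

The Hardy–Littlewood inequality, Lemma 2.1 and (4.2) now give
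$$\int_{B_r}g\ \ge\int_{\{u>t\}}f\ \ge\ \theta F_r(w)+\lambda\int_{B_r}w^q\ \ge\ \kappa^m\Big(\theta F_r(v)+\lambda\int_{B_r}v^q\Big)=\kappa^m\int_{B_r}g .$$
This is a contradiction. ∎

It remains to prove (4.2). The argument of [FV2] is unavailable, because $t^m$ is not convex. On the domain of integration of $J_t(u)$, put $\alpha=u(x)-t$ and $\beta=t-u(y)$.

**Any dimension.** We have
$$2^{m-1}(\alpha^m+\beta^m)\le(\alpha+\beta)^m\le\alpha^m+\beta^m .$$
The integral of $(\alpha^m+\beta^m)K$ equals
$$\int_0^\infty ma^{m-1}I(\{u>t+a\},\{u\le t\})\,da+\int_0^tmb^{m-1}I(\{u>t\},\{u\le t-b\})\,db .$$
By (F2), this does not increase when $u$ is replaced by $u^\#$. So (4.2) holds with $\theta=2^{m-1}=2^{p-2}$.

**Dimension one.** The loss is removed by the following rearrangement inequality.

**Lemma 4.3.** *For bounded measurable sets $A\subset E\subset G\subset\mathbb R$, put*
$$\mathcal I(A,E,G)=I(A,E^c)+I(E\setminus A,G^c).$$
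*Then $\mathcal I(A,E,G)\ge\mathcal I(A^\#,E^\#,G^\#)$.*

*Proof.* We first reduce to intervals. For the kernel $K_n=\min\{K,n\}$, with integral $c_n$, we have
$$\begin{aligned}\mathcal I_n&=c_n|E|-I_n(A,E)-I_n(E\setminus A,G)\\&=c_n|A|-I_n(A,E)+I_n(E\setminus A,G^c).\end{aligned}$$
The map $\pi_G(x)=\int_0^x\mathbf 1_G$ is $1$-Lipschitz. Up to null sets, it is a measure-preserving bijection from $G$ onto an interval. Apply it to all three sets. By the first formula, $\mathcal I_n$ does not increase. After a translation, $G$ is an interval centered at $0$.

Next apply $\pi_E$ to $A$ and $E$, keeping $G$ fixed. We have $|\pi_E(x)|\le|x|$, and $\int_{G^c}K_n(x-y)\,dy$ is nondecreasing in $|x|$. By the second formula, $\mathcal I_n$ again does not increase. Both maps are independent of $n$. Letting $n\to\infty$, we may assume that $E$ and $G$ are intervals.

Now write $\mathcal I=I(E,G^c)+I(A,G\setminus E)$. The function $x\mapsto\int_{G\setminus E}K(x-y)\,dy$ is convex on $E$. So we may also take $A$ to be an interval.

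Let $a_\pm$ be the lengths of the two pieces of $E\setminus A$, and $b_\pm$ those of $G\setminus E$. Then $\mathcal I=\Gamma(a_+,b_+)+\Gamma(a_-,b_-)$, where
$$\Gamma(a,b)=\int_0^{|E|}\!\!\int_b^\infty K(x+y)\,dy\,dx+\int_a^{a+|A|}\!\!\int_0^bK(x+y)\,dy\,dx .$$
It suffices to prove that $\Gamma$ is convex.

Put $k(d)=K(d)-K(d+|A|)$. For $a,b>0$,
$$\Gamma_{aa}=k(a)-k(a+b),\qquad\Gamma_{bb}\ge k(b)-k(a+b),\qquad\Gamma_{ab}=-k(a+b).$$
The function
$$d\,k(d)=d^{-sp}\Big(1-\Big(\frac d{d+|A|}\Big)^{1+sp}\Big)$$
is nonincreasing. Hence $\Gamma_{aa}\ge\frac bak(a+b)$ and $\Gamma_{bb}\ge\frac abk(a+b)$, so the Hessian is positive semidefinite.

Finally, $\Gamma$ is nonincreasing in each variable and lower semicontinuous on $[0,\infty)^2$. Thus $\Gamma(a+\varepsilon,b+\varepsilon)\to\Gamma(a,b)$, and convexity extends to the closed quadrant. ∎

For $0<m<1$, direct integration gives
$$(\alpha+\beta)^m=m(1-m)\int_0^\infty\!\!\int_0^\infty\mathbf 1_{\{a<\alpha\ \text{or}\ b\le\beta\}}\,(a+b)^{m-2}\,da\,db .$$
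Therefore
$$J_t(u)=m(1-m)\int_0^\infty\!\!\int_0^\infty\mathcal I\big(\{u>t+a\},\{u>t\},\{u>t-b\}\big)(a+b)^{m-2}\,da\,db .$$
For $b\le t$, apply Lemma 4.3. For $b>t$ the third set is $\mathbb R$, and (F2) applies. This proves (4.2) with $\theta=1$ when $N=1$.

**Conclusion.** Proposition 4.2 with $q=m$, $\lambda=0$ and $g=f^\#$ gives the elliptic assertion, by homogeneity.

For the parabolic assertion, take $q=1$ and $\lambda=n/t$. Apply the proposition successively to
$$\mathcal Lu_k+\lambda u_k=\lambda u_{k-1},\qquad\theta\mathcal Lv_k+\lambda v_k=\lambda v_{k-1},$$
starting from $u_0=f$ and $v_0=f^\#$. This gives $u_n^\#\prec v_n$. By the exponential formula for the $L^2$ gradient flow of $[u]^p/p$ [Br], we have $u_n\to S_\Omega(t)f$ and $v_n\to S_{\Omega^\#}(\theta t)f^\#$ in $L^2$. ∎

## 5. Proof of Theorem C

The argument is a radial version of the two-sided Wolff potential estimates; compare [KMS]. By scaling, assume $\Omega^\#=B_1$. By (2.2),
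$$u^\#(r_{k+1})\le C\sum_{j\le k}W_j .$$

From now on $d_i$ and $T_i$ refer to $v$, so that $v=\sum_iT_i$. Let $\eta_j=\min\{1,(2-2|x|/r_j)_+\}$. Minkowski's inequality in $L^m(|D\eta_j|\,d\mu)$ gives
$$cW_j\le\big(r_j^{sp-N}\mathcal E(v,\eta_j)\big)^{1/m}\le\sum_i\big(r_j^{sp-N}\mathcal E(T_i,\eta_j)\big)^{1/m}.$$
We bound the terms in three ranges.

- If $i\le j-2$, only pairs joining $B_{r_j}$ to $B_{r_{i+1}}^c$ contribute. The term is at most $C2^{-(j-i)sp/m}d_i$.
- If $i\ge j+2$, only pairs joining $B_{r_i}$ to $B_{r_{j+1}}^c$ contribute. The term is at most $C2^{-(i-j)N/m}d_i$. By (2.2), this is at most $C2^{-(i-j)sp/m}W_j$.
- If $|i-j|\le1$, use $\mathcal E(T_i,\eta_j)\le[T_i]^m[\eta_j]$, (2.2) and $G_i\le2^NG_j$. The term is at most $Cd_i^{1/p}W_j^{m/p}\le\varepsilon W_j+C_\varepsilon d_i$.

Choose $\varepsilon$ small and $L=L(N,s,p)$ large. The terms $\varepsilon W_j$ and the terms with $i>j+L$ can then be absorbed on the left, leaving
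$$W_j\le C\sum_{i\le j+L}2^{-(j-i)sp/m}d_i .$$
Summing over $j\le k$ gives $u^\#(r_{k+1})\le Cv(r_{k+L+1})$. By monotonicity, $u^\#(x)\le Cv(2^{-L-1}x)$. ∎

## 6. Proof of Theorem D

**Sufficiency.** For rearranged data we have $u=u^\#$, so (4.2) holds with $\theta=1$. Proposition 4.2 and time discretization give both positive assertions.

**Necessity.** Suppose $q<m$ or $q>1$. We construct Lipschitz rearranged functions $u_0,v_0,\eta$, vanishing outside $B_1$, such that
$$u_0^q\prec v_0^q,\qquad\int u_0^q=\int v_0^q,\qquad\int u_0^q\eta=\int v_0^q\eta,\qquad\mathcal E(u_0,\eta)<\mathcal E(v_0,\eta).\tag{6.1}$$

*The case $q<m$.* Take $u_0\not\equiv0$ supported in $B_{1/4}$, and $\eta=1$ on $B_{1/2}$. Put $v_0(x)=L^{N/q}u_0(Lx)$ with $L>1$. The first three conditions hold. The last holds for large $L$, because
$$\mathcal E(v_0,\eta)\ge c\int v_0^m=c'L^{N(m/q-1)}.$$

*The case $q>1$.* Take $\eta\not\equiv0$ supported in $B_{1/8}$, and put
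$$v_0=\min\{1,(2-4|x|)_+\},\qquad u_0=\max\{v_0((1+\tau)x),\ \varepsilon(1-|x|)_+\}.$$
For small $\varepsilon$ there is $\tau>0$, with $\tau=O(\varepsilon^q)$, such that $\int u_0^q=\int v_0^q$. The difference $u_0-v_0$ is nonpositive in a centered ball and nonnegative outside it. So $u_0^q\prec v_0^q$.

Both functions equal $1$ on $B_{1/5}$. This gives the third condition, and also
$$\mathcal E(u_0,\eta)-\mathcal E(v_0,\eta)=\int_{|y|>1/5}\big[(1-u_0)^m-(1-v_0)^m\big]\,(K*\eta)\,dy .$$
The region $|y|<1/2$ contributes at most $C\tau$. The region $|y|>1/2$ contributes at most $-c\varepsilon$. Since $q>1$, the sum is negative for small $\varepsilon$.

*Conclusion.* Let $u_\lambda$ solve $\mathcal Lu+\lambda u^q=\lambda u_0^q$. Testing with $u_\lambda-u_0$ gives
$$\mathcal E(u_\lambda,u_\lambda-u_0)+\lambda\int(u_\lambda^q-u_0^q)(u_\lambda-u_0)=0 .$$
Hence $[u_\lambda]\le[u_0]$, and $u_\lambda\to u_0$ in measure as $\lambda\to\infty$. By uniform convexity, $u_\lambda\to u_0$ in $X$. Therefore
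$$\int u_\lambda^q\eta=\int u_0^q\eta-\lambda^{-1}\mathcal E(u_0,\eta)+o(\lambda^{-1}).$$
The same expansion holds for the solution $v_\lambda$ with datum $\lambda v_0^q$.

By (6.1), $\int u_\lambda^q\eta>\int v_\lambda^q\eta$ for large $\lambda$. Since $\eta$ is rearranged, $u_\lambda^q\prec v_\lambda^q$ is false. By (F1) and (F3), the strict inequality persists when $\lambda u_0^q$ is replaced by a suitable $f$ with $f^\#=\lambda v_0^q$. By the Hardy–Littlewood inequality, $(u_f^\#)^q\prec u_{f^\#}^q$ is then false as well.

Finally let $p>2$, and use (6.1) with $q=1<m$. The flow decreases $[\,\cdot\,]$ and is continuous in $L^2$, so $S_{B_1}(t)u_0\to u_0$ in $X$ as $t\to0$. Thus
$$\int\eta\,S_{B_1}(t)u_0=\int\eta\,u_0-t\,\mathcal E(u_0,\eta)+o(t),$$
and likewise for $v_0$. By (6.1), the order $\prec$ is violated for all small $t>0$. ∎
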